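\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\P{\mathcal P}
\def\Q{\mathcal Q}\def\R{\mathcal R}\def\K{\mathcal K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Menger's Theorem in arbitrary bidirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowler, Ghorbani, Gut, Jacobs and Reich proved Menger's Theorem for finite bidirected graphs in which no path returns to the set $\X$ of startvertices. We remove both assumptions. Every bidirected graph, of any cardinality, has a set of disjoint $\X$--$\Y$ paths and $\X$--$\X$ paths together with a separator that consists of one vertex from each path of the first kind and at most two from each path of the second kind. The number two is best possible, and the theorem contains the infinite Menger Theorem of Aharoni and Berger.
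\end{abstract}

\maketitle

\section{Introduction}

Menger's Theorem provides, for any two vertex sets $X$ and $Y$ of a finite directed graph, a set of disjoint $X$--$Y$ paths and a separator formed by one vertex from each of them. Erd\H os conjectured that this statement remains true for infinite graphs, and Aharoni and Berger~\cite{AB} proved it.

In bidirected graphs Menger's Theorem fails even in the finite case. Bowler, Ghorbani, Gut, Jacobs and Reich recovered it when the set $\X$ of signed startvertices is \emph{clean}, which means that no nontrivial path starts and ends in $\X$:

\begin{theorem}[{\cite[Theorem 1.2]{BGGJR}}]\label{thm:clean}
Let $\X$ and $\Y$ be sets of signed vertices of a finite bidirected graph, with $\X$ clean. Given $k$ disjoint $\X$--$\Y$ paths, either some $k$ vertices meet all $\X$--$\Y$ paths, or there are $k+1$ disjoint $\X$--$\Y$ paths whose startvertices include those of the given ones.
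\end{theorem}

Abrishami, Bowler, Jo\'o, Reich and Tao~\cite{ABJRT} explained this result by modelling clean rooted bidirected graphs on directed graphs. Without cleanness, Nickel~\cite{Nickel} proved a finite Gallai-type theorem for paths with both ends in one set. Ghorbani, Nickel and Reich~\cite{GNR} proposed to count an $\X$--$\X$ path and a disjoint $\Y$--$\Y$ path as two $\X$--$\Y$ paths, but we shall see that this does not suffice.

In this paper we assume neither cleanness nor finiteness. Call a nontrivial path \emph{returning} if it starts and ends in $\X$ and has no internal vertex in $V(\X)\cup V(\Y)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\X$ and $\Y$ be sets of signed vertices of a bidirected graph $B$ of any cardinality. Then there are a set $\P$ of $\X$--$\Y$ paths and a set $\R$ of returning paths, all these paths being pairwise disjoint, and a set $Z\subseteq V(B)$ such that
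\begin{enumerate}[label=(\arabic*)]
\item $Z$ consists of exactly one vertex from each path in $\P$ and at most two vertices from each path in $\R$, and
\item $B-Z$ contains no $\X$--$\Y$ path and no returning path.
\end{enumerate}
Given finitely many disjoint $\X$--$\Y$ paths, we may also require that each of their startvertices is the startvertex of a path in $\P$ or an end of a path in $\R$.
\end{theorem}

If $\X$ is clean, then $\R$ is empty. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:clean}, according to whether $|\P|=k$ or $|\P|>k$, and it extends the Aharoni--Berger Theorem to all bidirected graphs with $\X$ clean. We deduce it from a statement about matchings:

\begin{theorem}\label{thm:matching}
For every graph $G$ and every matching $M$ of $G$ there is a matching $N$ of $G$ such that $M\cup N$ has only finite components and there is no finite $N$-augmenting path.
\end{theorem}

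For finite graphs this is trivial, and Theorem~\ref{thm:main} is then a short consequence of the Gallai--Edmonds Theorem, close to the results of~\cite{Nickel}. For $M=\emptyset$ it follows from Aharoni's infinite version of Tutte's Theorem~\cite{Aharoni}, and for bipartite $G$ it amounts to the Aharoni--Berger Theorem. Related infinite packing problems in undirected graphs were posed by Jo\'o~\cite{Joo}.

Our proof uses the Aharoni--Berger Theorem as a tool. We also adapt several ideas from~\cite{AB}, namely waves, hindrances, looseness, the safe linking of a single vertex, and auxiliary edges that stand for many disjoint paths. Singular cardinals are treated by Shelah's compactness method~\cite{Shelah}. The main new difficulty is that a vertex may play opposite roles in two non-bipartite waves, so that waves cannot be merged as in directed graphs. We therefore never merge overlapping waves. Instead we find one matching that covers everything except some vertices that no small deletion can cut off, and then cover these one at a time.

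\textbf{Structure of the paper:}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:example} shows that Theorem~\ref{thm:main} is sharp. Waves are introduced in Section~\ref{sec:waves} and rerouted in Section~\ref{sec:reroute}. We prove Theorem~\ref{thm:matching} for countable graphs in Section~\ref{sec:countable} and for all graphs in Sections~\ref{sec:complete} and~\ref{sec:induction}. Theorem~\ref{thm:main} follows in Section~\ref{sec:menger}.

\section{Preliminaries}\label{sec:prelim}

Graphs may be infinite, paths are finite, and `disjoint' means vertex-disjoint.

\subsection{Bidirected Graphs}
We follow~\cite{BGGJR}. A \emph{bidirected graph} is a loopless multigraph in which each edge has a sign, $+$ or $-$, at each of its ends. Consecutive edges of a \emph{path} must have opposite signs at their common vertex. A \emph{signed vertex} is a pair $(v,\alpha)$ of a vertex and a sign, and $V(\X)$ is the set of vertices occurring in a set $\X$ of signed vertices. A nontrivial path \emph{starts in} $(v,\alpha)$ if its first vertex is $v$ and its first edge has sign $\alpha$ there; \emph{ends in} is defined likewise. A vertex $v$ is a \emph{trivial $\X$--$\Y$ path} if $(v,\alpha)\in\X$ and $(v,-\alpha)\in\Y$ for some $\alpha$. A nontrivial path is an \emph{$\X$--$\Y$ path} if it starts in $\X$, ends in $\Y$, has no internal vertex in $V(\X)\cup V(\Y)$ and contains no trivial $\X$--$\Y$ path.

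\subsection{Matchings}
From Section~\ref{sec:waves} on, every undirected graph carries a fixed matching $M$. Induced subgraphs inherit it, and edges that we add are never in $M$. The \emph{mate} of a vertex is its partner in $M$. A \emph{source} of a graph is a vertex without a mate in that graph.

Let $N$ be a matching. Vertices not covered by $N$ are \emph{exposed}. The \emph{threads} of $N$ are the components of the spanning subgraph with edge set $M\cup N$. A thread is \emph{complete} if it has no exposed vertex. We call $N$ \emph{tame} if all its threads are finite. Tameness does not depend on the ambient graph, and it is preserved by taking subsets and by finite changes. A vertex set is \emph{closed for} $N$ if it is a union of threads. Given finitely many matchings, every set $A$ lies in a set of size at most $|A|+\aleph_0$ that is closed for all of them.

We call $N$ \emph{optimal} if it has no augmenting path, or equivalently, if no finite change adds more edges than it removes. Thus Theorem~\ref{thm:matching} says that every graph has an optimal tame matching. To \emph{flip} an alternating path or cycle is to take the symmetric difference with its edge set. Flipping any set of disjoint alternating cycles preserves optimality, as a path meets only finitely many of them. An \emph{ear through} a set $Q$ is an alternating path with ends outside $Q$ and nonempty interior in $Q$ whose first and last edges are not in $N$.

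\subsection{Linkages in Directed Graphs}
We use the following two theorems, which hold in all directed graphs.

\begin{theorem}[Aharoni and Berger~\cite{AB}]\label{thm:AB}
For any vertex sets $A$ and $B$ there are a set $\P$ of disjoint $A$--$B$ paths and a set that meets all $A$--$B$ paths and consists of one vertex from each path in $\P$.
\end{theorem}

\begin{theorem}[Pym~\cite{Pym}]\label{thm:Pym}
Let each of $\P$ and $\Q$ be a set of disjoint paths. The union of all these paths contains a set of disjoint paths, each leading from a startvertex of $\P\cup\Q$ to an endvertex of $\P\cup\Q$, whose startvertices include those of $\P$ and whose endvertices include those of $\Q$.
\end{theorem}

\section{Counterexample to smaller separators}\label{sec:example}

Two vertices per returning path are needed in Theorem~\ref{thm:main} even if $Z$ only has to meet the $\X$--$\Y$ paths.

\begin{proposition}
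There is a bidirected graph on five vertices in which any two nontrivial paths that start and end in $\X\cup\Y$ meet, but no vertex meets all $\X$--$\Y$ paths.
\end{proposition}
\begin{proof}
Take a triangle $bcd$ and two further edges $xb$ and $yb$. These two edges have sign $+$ at $b$, and all other signs are $-$. Let $\X=\{(x,-),(c,-)\}$ and $\Y=\{(y,-),(d,-)\}$. The $\X$--$\Y$ paths are $cd$, $xbd$ and $cby$, and they have no common vertex. Up to reversal, the only other paths in question are $xbc$ and $ybd$. These five paths meet pairwise.
\end{proof}

In this graph no $\X$--$\X$ path is disjoint from a $\Y$--$\Y$ path, and yet Menger's Theorem fails. Hence Theorem~2 and Corollary~3 of the preprint~\cite{GNR} do not hold as stated.

\section{Waves}\label{sec:waves}

\begin{definition}
Let $N$ be a matching of $G[W]$. A \emph{decomposition} of $(W,N)$ in $G$ consists of a set $S\subseteq W$ and a set $\K$ of components of $G-S$, called \emph{blossoms}, with union $W\setminus S$, such that
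\begin{enumerate}[label=(\roman*)]
\item each blossom $K$ has exactly one vertex, its \emph{base}, that is not matched inside $K$, and all vertices of $K$ can be reached from the base by even alternating paths in $K$;
\item each $s\in S$ is matched to the base of a blossom, which we denote by $K(s)$.
\end{enumerate}
Exposed bases are \emph{dead}. If $N$ is tame and $(W,N)$ has a decomposition, then $(W,N)$, or simply $W$, is a \emph{wave} in $G$.
\end{definition}

By flipping an even path we can move the base of a blossom to any of its vertices, and (i) remains true.

\begin{remark}\label{rem:paths}
Let $(W,N)$ have a decomposition in an induced subgraph $G'$ of $G$, and extend $N$ by edges outside $W$. An alternating path that starts at a dead base, or enters $W$ through $S$, passes from each $s\in S$ to the base of $K(s)$ and leaves blossoms only along edges not in $N$. So it arrives at no dead base while it stays in $W$, and it can leave $W$ only along an edge from a blossom to $G-G'$.

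Consequently, an augmenting path that starts at a dead base contains a \emph{bridge}: a subpath that leaves $W$ from a blossom and then runs outside $W$ until it ends, either in a blossom or at an exposed vertex. Also, flipping an even alternating path in $W$ that starts at a dead base preserves the decomposition.
\end{remark}

Let $G\langle W\rangle$ arise from $G[W]$ by adding each edge of $G$ that leaves $W$ as a pendant edge with a new \emph{leaf} of its own.

\begin{lemma}\label{lem:GE}
\begin{enumerate}[label=(\alph*)]
\item Let $N$ be a matching of $G$ and $R$ a set of exposed vertices at which no augmenting path starts. Then the set of vertices on alternating paths starting in $R$, called the \emph{forest} of $R$, has a decomposition whose set of dead bases is $R$.
\item A pair $(W,N)$ has a decomposition in $G$ if and only if $N$ is optimal in $G\langle W\rangle$.
\end{enumerate}
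\end{lemma}
\begin{proof}
(a) Let $O$ be the set of ends of even alternating paths from $R$, let $S$ be the rest of the forest, and let $\K$ be the set of components of $G[O]$. Consider the finite subgraphs $H$ induced by some vertices of $R$ and some edges of $N$. In each of them $N$ induces a maximum matching, and $O$ is the directed union of the corresponding sets $O_H$. By the Gallai--Edmonds Theorem~\cite{LP}, each component of $H[O_H]$ is factor-critical and has exactly one vertex not matched inside it, and all other neighbours of $O_H$ are matched into $O_H$. This gives (i) and (ii), provided that each $K\in\K$ has a vertex not matched inside $K$. The first vertex in $K$ of an even alternating path from $R$ to $K$ is such a vertex.

(b) One direction follows from Remark~\ref{rem:paths}. For the other, apply (a) to all exposed vertices of $G\langle W\rangle$ and discard the leaves, which are singleton blossoms. The rest $W'$ of $W$ is perfectly matched and has no neighbour outside $W'\cup S$. If $W'\ne\emptyset$, pick $uv\in N$ in $W'$, apply (a) to $\{v\}$ in $G[W']-u$ and add $u$ to $S$. Repeat this transfinitely.
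\end{proof}

In particular, $G$ has an optimal tame matching if and only if it has a spanning wave. Moreover, if $(W,N)$ is a wave in $G$ and no edge of $N$ leaves $C$, then $W\setminus C$ is a wave in $G-C$.

Suppose that a wave is the forest of its dead bases and that an additional vertex $t$ has a neighbour in a blossom. We can flip an even path from a dead base to this neighbour and match the neighbour to $t$. This gives a wave with decomposition $(S+t,\K)$, and we say that we \emph{attach}~$t$.

An \emph{entry} of a blossom $K$ is a vertex of $K$ without a mate in $K$. The thread inside $K$ that starts at the base ends at an entry, the \emph{main entry} $e_K$. To \emph{trace back} from $s\in S$ is to follow its thread to the base of $K(s)$, then to $e_{K(s)}$, then to the mate of this entry, and so on. In a wave this either returns to $s$ or ends at a covered source. An edge of $M$ can leave a wave only at $S$, so we obtain:
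\begin{equation}\label{eq:half}
\parbox{.86\textwidth}{Each thread of a wave $W$, taken in $G[W]$, is incident with at most one edge of $M$ that leaves $W$. If there is one, the thread is obtained by tracing back from it.}
\end{equation}
Hence the matching of $W$ together with any tame matching of $G-W$ is tame.

Call a thread \emph{forward} if it ends at a dead base, or if it is a ray with infinitely many vertices in $S$, from each of which tracing back leads to its first vertex. To \emph{revert} a thread is to replace its edges in $N$ by its edges in $M$. Reverting any set of forward threads preserves the decomposition: in each blossom concerned the base moves to the main entry, each vertex of $S$ concerned is matched to its mate, and the source of each thread becomes a dead base.

A \emph{tide} in $G$ is the union $(W,N)$ of a well-ordered sequence of pairs $(W_\alpha,N_\alpha)$, each a wave in $G-\bigcup_{\beta<\alpha}W_\beta$. Let $N^\flat$ arise from $N$ by reverting all infinite threads.

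\begin{lemma}\label{lem:tide}
If $(W,N)$ is a tide, then its infinite threads are forward, and $(W,N^\flat)$ is a wave.
\end{lemma}
\begin{proof}
Blossoms have no neighbours in later waves, so the union of the decompositions is a decomposition. Tracing back never leads into a later wave and spends finitely many steps in each wave, so it is finite. An infinite thread has only finite segments inside blossoms and thus meets $S$ infinitely often. It is therefore forward.
\end{proof}

A graph is \emph{loose} if it has no nonempty wave, and \emph{hindered} if it has a wave with a dead base. A wave $W$ in $G$ is \emph{full} if $G-W$ is loose. By Lemma~\ref{lem:tide}, every wave can be extended to a full one. If $G$ is unhindered, nothing is reverted in this process. To prove Theorem~\ref{thm:matching} we must show that loose graphs are empty. For this it suffices to show that they have tame perfect matchings.

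\begin{lemma}\label{lem:one}
If $G$ is unhindered and $G-u$ is hindered, then $G$ has a wave with $u\in S$. In particular, $G-u$ is unhindered if $G$ is loose.
\end{lemma}
\begin{proof}
Take the forest of a dead base of a wave in $G-u$. It is not a wave in $G$, so $u$ has a neighbour in one of its blossoms. Attach $u$.
\end{proof}

\section{Rerouting waves}\label{sec:reroute}

Our first lemma makes the best use of a set $U$ of vertices that need not be covered.

\begin{lemma}\label{lem:AB}
If $G-U$ has an optimal tame matching, then $G$ has a tame matching $N'$ and a wave, matched by $N'$ and left by no edge of $N'$, that contains all exposed vertices outside $U$ and whose blossoms avoid $U$.
\end{lemma}
\begin{proof}
Let $N$ be optimal and tame in $G-U$, with decomposition $(S,\K)$. For each blossom $K$ and each neighbour $s\in S\cup U$ of $K$, fix a perfect matching $N_{K,s}$ of $G[K+s]$ that differs finitely from $N$ on $K$, and is part of $N$ if $K=K(s)$. Let $e(K,s)$ be the entry to which its thread from $s$ through $K$ leads.

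Define a directed graph $D$ on $S\cup U$, the entries, and a new vertex $t_e$ for each entry $e$ that is not main. Its arcs are
\begin{itemize}
\item $s\to e$, whenever $s$ is the mate of the entry $e$;
\item $e\to t_e$ and $e_K\to t_e$, for each entry $e\neq e_K$ of $K$;
\item $e(K,s)\to s$, for each neighbour $s$ of $K$.
\end{itemize}
Let $A$ be the set of sources of $G$ in blossoms. Let $B$ consist of the vertices $t_e$ and the vertices of $S\cup U$ without a mate in a blossom. Tracing back along $N$, with $t_e$ preceded by $e$, gives a set $\Q$ of disjoint paths in $D$ that start in $A\cup U$ and whose endvertices form $B\setminus U$.

Let $\P$ and the separator $C$ be given by Theorem~\ref{thm:AB}, and let $R$ be the set of vertices reachable from $A\setminus C$ in $D-C$. Shorten each path in $\P\cup\Q$ that meets $C$ so that it starts at its last vertex in $C$. All resulting paths avoid $R$. Apply Theorem~\ref{thm:Pym} to them and restore the initial segments of $\P$. We obtain a set $\P'$ of disjoint paths from $A\cup U$ to $B$ that covers $B\setminus U$ and agrees with $\P$ on $R\cup C$.

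As all $t_e$ are covered, each blossom $K$ has exactly one entry $f_K$ that is not followed by some $t_e$ on $\P'$. If $f_K$ is followed by $s\in S\cup U$, use $N_{K,s}$. Otherwise $f_K$ is not on $\P'$; then move the base of $K$ to $f_K$ and match $f_K$ to its mate if it has one. This defines a matching $N'$. It covers $S$, since a vertex of $S$ that is not on $\P'$ is the mate of an entry that is not on $\P'$. So its exposed vertices outside $U$ are sources $f_K$ not on $\P'$, and these lie in $R$. From any vertex of $S\cup U$ on a path of $\P'$, the thread of $N'$ follows that path back to its start and ends there. Hence each thread meets at most two of these paths in $S\cup U$, and $N'$ is tame.

Let $\K'=\{K\in\K: f_K\in R\}$. We claim that all entries of a blossom $K\in\K'$ lie in $R$. If $f_K\ne e_K$, then $t_{f_K}\in C$, so its predecessor $e_K$ lies in $R$. Thus $e_K\in R$ in any case. So all vertices $t_e$ of $K$ lie in $C$ and their predecessors lie in $R$, as claimed.

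Each neighbour $s$ of $K$ therefore lies in $R\cup C$. If $s$ is on $\P'$, its predecessor is in $R$. If not, $s$ and its mate are in $R$. Either way $s$ is matched to a blossom in $\K'$. So $\K'$ and its neighbours form the desired wave.
\end{proof}

The second lemma is a variant of Pym's Theorem for waves.

\begin{lemma}\label{lem:switch}
Let $(W,N)$ be a wave in $G-U$ with decomposition $(S,\K)$, and let $J$ be a tame matching of $G$. Then $G[W\cup U]$ has a tame matching $N^*$ that covers $S$ and all vertices of $W$ covered by $J$, and that has the following property.
\begin{itemize}
\item[$(*)$] If $s\in S\cup U$ has no mate in a blossom, then its thread, followed from $s$ along $N^*$, stays in $W\cup U$ and ends at a covered source or at an exposed vertex of $U$.
\end{itemize}
In particular, $N^*$ together with any tame matching of $G-(W\cup U)$ is tame.
\end{lemma}
\begin{proof}
A \emph{pairing path} is a path in a blossom between two entries that alternates between $J$ and $M$, beginning and ending with $J$. We shall declare some blossoms \emph{switched}. A vertex is \emph{free} if it lies in a switched blossom but on no pairing path. The \emph{run} of a free source is the longest initial segment of its $J$-thread that consists of free vertices and vertices of $S\cup U$, no two of the latter being consecutive. As it contains no pairing path, a run enters blossoms along $M$ and leaves them along $J$.

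Choose the set of switched blossoms as the smallest one that contains all blossoms with a dead base, and contains $K(s)$ whenever $s\in S$ lies on a run or has a free mate. Let $N^*$ consist of
\begin{itemize}
\item the edges of $J$ on runs and on pairing paths of switched blossoms,
\item the edges of $M$ at free vertices that lie on no run, and
\item the edges of $N$ that meet unswitched blossoms.
\end{itemize}
A run that reaches a vertex with a free mate contains that mate. So $N^*$ is a matching, and each $s\in S$ is covered by exactly one of the three rules. A vertex of a blossom is exposed only if it ends a run and is exposed under $J$.

Follow the thread of $N^*$ from a vertex $s\in S\cup U$. If $s$ is on a run, we follow the run back to its source. If $s\in S$ and $K(s)$ is unswitched, we reach the main entry of $K(s)$. Its mate, if there is one, is again of one of these two types or is an exposed vertex of $U$. So we traverse part of an $N$-thread and then part of at most one run. This gives $(*)$. An infinite thread would contain infinitely many vertices of $S\cup U$, each joined to its first vertex in this way, which is impossible as $N$ and $J$ are tame.
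\end{proof}

\section{Countable graphs}\label{sec:countable}

A \emph{partial solution} of $G$ is a tame perfect matching of some $G[W]$ such that $G-W$ is loose and each thread in $G[W]$ is incident with at most one edge of $M$ that leaves $W$. A thread with no such edge is \emph{finished}. By~\eqref{eq:half}, full waves of unhindered graphs are partial solutions. A partial solution of $G$ and one of $G-W$ combine to a partial solution of $G$. For the same reason, if $G-W$ is merely unhindered, then adding a full wave of $G-W$ gives a partial solution.

\begin{lemma}\label{lem:safe}
Every source $x$ of a countable loose graph $G$ lies on a finished thread of some partial solution.
\end{lemma}
\begin{proof}
Suppose not. We construct increasing finite sets $T_n\subseteq M$ and increasing full waves $W_n$ in $G-x-V(T_n)$ without dead bases. Let $L_n=G-x-V(T_n)-W_n$, and let $N_n$ consist of $T_n$ and the matching of $W_n$. By Lemma~\ref{lem:one} we can start with $T_0=\emptyset$. Let $G_n$ be induced by $x$ and the finished threads of $N_n$, and let $O_n$ be the set of ends of even alternating paths from $x$ in $G_n$.

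If $O_n$ has no neighbour in $L_n$, change nothing. Otherwise let $u$ be the first such neighbour in a fixed enumeration of $V(G)$. Consider the matching obtained by flipping an augmenting path from $x$ to $u$ in $G_n+u$. Its remainder $L_n-u$ is unhindered. If $u$ has no mate in $L_n$, then the thread of $x$ is finished, contrary to our assumption. So $u$ has a mate $u'\in L_n$, and the thread of $x$ leaves along $uu'$. If $L_n-u-u'$ were hindered, then $L_n-u$ would have a full wave with $u'\in S$, and tracing back from $u'$ would finish the thread of $x$. So $L_n-u-u'$ is unhindered. We discard the flip, put $T_{n+1}=T_n+uu'$, and extend $W_n$ by a full wave of $L_n-u-u'$.

Let $T,W,N,G_\infty$ and $O$ be the unions of these sequences, and let $(S,\K)$ be the union of the decompositions of the added waves. Let $\Phi$ be the forest of $x$ in $G_\infty$. Its blossoms have union $O$, it contains $V(T)$, and $O$ has no neighbour outside $\Phi\cup W$. Call $K(s)\in\K$ \emph{open} if $s\notin G_\infty$. By~\eqref{eq:half}, each vertex of $W$ outside $G_\infty$ lies in an open blossom or is matched to the base of one.

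We claim that if $s\in S\setminus\Phi$, then $K=K(s)$ has no vertex in $O$ or adjacent to $O$. Otherwise there is an alternating path from $x$ to $K$ that lies in $\Phi$ and avoids $K$, except for its last vertex. It avoids $s$ and so enters $K$ along an edge not in $N$. We can continue it through $K$ to the base and on to $s$. If $K$ is not open, this shows that $s\in O$, a contradiction. If $K$ is open, take $n$ large and continue further, along the unfinished thread of $s$, to the first vertex $y$ in $L_n$. Flip this augmenting path. It meets no other unfinished thread, so the thread of $x$ becomes finished, while $L_n-y$ is unhindered. This is again a contradiction.

By the claim, every neighbour of $O$ outside $\Phi$ lies in $S$, and for $s\in S\setminus\Phi$ the blossom $K(s)$ avoids $\Phi$ and has all its neighbours in $(S\setminus\Phi)\cup(\Phi\setminus O)$. So $\Phi$ together with these vertices $s$ and blossoms $K(s)$ has a decomposition in $G$. Its infinite threads pass only through open blossoms and their partners, so they are forward. Reverting them gives a nonempty wave in the loose graph $G$, a contradiction.
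\end{proof}

\begin{proposition}\label{prop:countable}
Theorem~\ref{thm:matching} holds for countable graphs.
\end{proposition}
\begin{proof}
Let $G$ be countable and loose, and treat its sources in turn. If a source is not yet on a finished thread, then it either lies in the remainder of the current partial solution or its thread leads to a source of that remainder. Finish the thread by Lemma~\ref{lem:safe}. In the end all sources lie on disjoint $M$-augmenting paths, and flipping these in $M$ gives a tame perfect matching.
\end{proof}

\section{Completing a thread}\label{sec:complete}

In this section and the next, $\kappa$ is an uncountable cardinal and we assume Theorem~\ref{thm:matching} for all graphs with fewer than $\kappa$ vertices. Given a vertex set $\Omega$, an \emph{$\Omega$-matching} of a graph is a tame matching that covers all its vertices outside $\Omega$.

\begin{lemma}\label{lem:complete}
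Let $|G|\le\kappa$, let $x$ be a source, and let $N$ be an $\Omega$-matching of $G-x$. Then $G$ has a wave with dead base $x$, or an $\Omega$-matching in which the thread of $x$ is complete.
\end{lemma}
\begin{proof}
Let $A$ consist of one vertex or of two non-adjacent vertices. A \emph{link} for $A$ is a countable set $B$, its \emph{block}, that is closed for $N$ and disjoint from $A$, together with an $\Omega$-matching of $G[A\cup B]$ whose threads through $A$ are complete. If $x$ has a link, we use $N$ outside its block and are done. So assume that it has none.

We shall set aside a set $\Lambda$ of vertices that have many links, and build an optimal tame matching of $G-\Lambda$ from small pieces.

\medskip\noindent\textbf{The pieces.}
We construct a continuous increasing sequence $(U_i)_{i<\kappa}$ of sets closed for $N$, with $U_0=\{x\}$, with union $V(G)$, and with $|U_{i+1}|\le\lambda_i:=|i|+\aleph_0$. We require:
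\begin{equation}\label{eq:many}
\parbox{.86\textwidth}{If $A\subseteq U_{i+1}$ has a link whose block avoids $U_{i+1}$, then it has more than $\lambda_i$ links with disjoint blocks.}
\end{equation}
To achieve this, fix for each $A$ a maximal family of links with disjoint blocks, and close $U_{i+1}$ under adding those families that have size at most $\lambda_i$. We can make $U_{i+1}$ contain any $\lambda_i$ prescribed vertices.

Let $Q_i=U_{i+1}\setminus U_i$. Suppose that $A\subseteq U_{i+1}$ meets $Q_i$ and has a link whose block avoids $U_{i+1}$. If $A$ is a single vertex, put it into $\Lambda$. If $A$ is a pair, join it by a \emph{virtual edge}. Let $G^+$ be $G$ with the virtual edges added.

In the next two claims $Q=Q_i$, and $A\subseteq U_i$ consists of one vertex or of two vertices that are non-adjacent in $G^+$.

\begin{claim}\label{cl:real}
Suppose that $G^+[Q\cup A]$ has an $(\Omega\cup\Lambda)$-matching covering $A$ whose threads through $A$ have no exposed vertex outside $\Lambda$. Then $A$ is a single vertex of $\Lambda$.
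\end{claim}
Take a countable set containing $A$ that is closed for this matching and whose part in $Q$ is closed for $N$. Within it, replace each virtual edge of the matching by a link, and cover each exposed vertex of $\Lambda$ by a link. By~\eqref{eq:many}, their blocks can be chosen disjoint and outside $U_{i+1}$. Each thread gains only finitely many vertices, so we obtain a link for $A$ whose block avoids $U_i$. The claim follows from the definitions of $\Lambda$ and $G^+$.

\begin{claim}\label{cl:link}
Let $Z\subseteq Q\setminus\Lambda$ be finite, such that all edges of $M$ leaving $Z$ end in $\Lambda$ and $G[Q\setminus Z]$ has an $\Omega$-matching. Let $\Phi$ be the forest of the exposed vertices of an optimal tame matching of $G^+[Q]-Z-\Lambda$, and let $E=Q\setminus(\Phi\cup\Lambda)$. Suppose that $G^+[E\cup A]$ has a tame matching that is perfect or exposes only one vertex $t$, which is adjacent in $G^+$ to a blossom of $\Phi$. Then $A$ is a single vertex of $\Lambda$.
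\end{claim}
Attach $t$ to $\Phi$, if it exists. In $G^+[Q\cup A]$ delete the edges between the blossoms and $(Z\cup A)-t$; none of them is in $M$. Apply Lemma~\ref{lem:switch} with $U=\Lambda\cap Q$ and with the $\Omega$-matching of $G[Q\setminus Z]$ as $J$. By $(*)$, the result and the given matching together satisfy the hypothesis of Claim~\ref{cl:real}.

\medskip\noindent\textbf{The matching.}
Along with the $U_i$ we construct optimal matchings $N^i$ of $G^+[U_i]-\Lambda$, starting with $N^0=\emptyset$. Each virtual edge that enters the matching at step $i$ is scheduled for removal at a later step $j$ with $\lambda_j=\lambda_i$. There are $\lambda_i^+$ such steps, and only $\lambda_i$ edges have been scheduled so far, so we can schedule at most one edge for each step.

At step $i$, let $N_i$ be any optimal tame matching of $G^+[Q]-\Lambda$. Then $N^i\cup N_i$ is optimal in $G^+[U_{i+1}]-\Lambda$. To see this, apply Claim~\ref{cl:link} with $Z=\emptyset$ and the forest $\Phi$ of $N_i$. Taking $A=\{t\}$ shows that no blossom of $\Phi$ has a neighbour in $U_i\setminus\Lambda$. So by Remark~\ref{rem:paths} no augmenting path starts in $Q$, and every ear through $Q\setminus\Lambda$ with ends in $U_i\setminus\Lambda$ avoids $\Phi$. Flipping such an ear and applying the claim again, we see that its ends are adjacent in $G^+$. Hence any augmenting path could be shortened to an $N^i$-augmenting path in $G^+[U_i]-\Lambda$.

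If no edge is scheduled for step $i$, let $N^{i+1}=N^i\cup N_i$. Now suppose that $vw$ is scheduled; note that $v,w\notin\Lambda$. By~\eqref{eq:many} there is a link for $\{v,w\}$ whose block avoids $U_i$, and we choose $U_{i+1}$ to contain this block. Extend the link by $N$ to an $\Omega$-matching $J$ of $G[Q+v+w]$.

Follow the threads of $J$ from $v$ and from $w$ up to their first vertices in $\Lambda$, if any. Such a vertex is reached along $M$. Indeed, if the thread of $v$, say, reached it along $J$, then we could flip this segment, and Claim~\ref{cl:real} would give $w\in\Lambda$. Let $Z$ consist of the vertices of $Q$ that the two threads visit before reaching $\Lambda$. Then $J$ induces a perfect matching $J_0$ of $G[Z+v+w]$, and $Z$ is as in Claim~\ref{cl:link}. Let $N'$ be an optimal tame matching of $G^+[Q]-Z-\Lambda$, define $\Phi$ and $E$ from it, and put
\[ N^{i+1}=(N^i-vw)\cup N'\cup J_0 .\]

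To prove optimality, let $va,wb\in J_0$ and consider $N^-=N'\cup(J_0-va-wb)$ in $G^+[Q]-\Lambda$. Suppose that an $N^-$-augmenting path starts in $\Phi$, and take a bridge in it. We find an alternating path in $E+v+w$, beginning and ending with edges of $N'\cup J_0$, from $v$ or $w$ to a neighbour $t$ of a blossom. If the bridge ends at $a$ or $b$, we extend its part in $E$ by $va$ or $wb$. Otherwise both its ends lie in blossoms, and its second vertex lies in $Z$. Then we follow the thread of $v$ or $w$ until it first meets the bridge, and continue along the bridge, starting with a matching edge, to its last inner vertex. Say that the path starts at $v$. Flipping it gives a matching of $G^+[E+w]$ that exposes only $t$. So $w\in\Lambda$ by Claim~\ref{cl:link}, a contradiction.

On the other hand, $N^-$ is not optimal. For otherwise $a$ would be a dead base adjacent to $v$, which we excluded above. So there is an $N^-$-augmenting path from $a$ to $b$. Flipping it gives an optimal tame matching $N_i$, as there are no two disjoint $N^-$-augmenting paths. Now $N^{i+1}$ arises from the optimal matching $N^i\cup N_i$ by flipping a cycle through $vw$, so it is optimal.

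After the step that introduces it, a vertex changes its partner at most once and never changes between being covered and exposed. So at limits the matchings converge to optimal matchings. The final matching of $G-\Lambda$ has no virtual edges. It is tame, since each of its threads arises from a finite thread in one piece by replacing virtual edges with parts of the finite sets $Z$.

\medskip\noindent\textbf{Conclusion.}
Apply Lemma~\ref{lem:AB} with $U=\Lambda$. We obtain a tame matching of $G$ for which the forest $\Phi$ of the exposed vertices outside $\Lambda$ is a wave in $G$. Suppose that $x$ lies in no blossom of $\Phi$. Change the matching on $\Phi$ by Lemma~\ref{lem:switch}, with $U=\emptyset$ and $J=N$. This gives an $(\Omega\cup\Lambda)$-matching of $G$ in which the thread of $x$ has no exposed vertex outside $\Lambda$. As in Claim~\ref{cl:real} we obtain a link for $x$, a contradiction. So $x$ lies in a blossom, and flipping an even path makes it a dead base.
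\end{proof}

\section{Graphs of arbitrary cardinality}\label{sec:induction}

We first show that few vertices can be added to a graph without harm; compare~\cite{AD}.

\begin{lemma}\label{lem:small}
If $|C|<\kappa$ and $G-C$ has an optimal tame matching, then so does $G$.
\end{lemma}
\begin{proof}
After deleting the wave from Lemma~\ref{lem:AB}, we may assume that $G$ has a $C$-matching $N$. Let $\lambda=|C|+\aleph_0$. As in~\eqref{eq:many}, enlarge $C$ to a set of size at most $\lambda$ that is closed for $N$ and has the following property: if two vertices of $C$ are joined by an ear through $V(G)\setminus C$, then they are joined by more than $\lambda$ such ears, no two of which have inner vertices on a common thread. Add a virtual edge for each such pair that is non-adjacent, and take an optimal tame matching of the resulting graph on $C$. Together with $N$ outside $C$ it is optimal in the enlarged graph, as ears can be shortened to edges. For each virtual edge in it flip the cycle that this edge forms with an ear, where different ears use different threads of $N$. The result is an optimal tame matching of $G$.
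\end{proof}

\begin{lemma}\label{lem:extend}
Let $G$ be loose with $|G|\le\kappa$, and let $\theta\le\kappa$ be regular and uncountable. Call a set \emph{small} if its size is less than $\theta$. Then $G$ has a tame matching $N$ with the following property. If $A$ and $D$ are small and $D$ is closed for $N$, then there is a small set $D'\supseteq A\cup D$, closed for $N$, such that $G[D'\setminus D]$ has a tame perfect matching.
\end{lemma}
\begin{proof}
\textbf{Step 1: Choosing the exposed vertices.}
Let $L$ be a nonempty loose induced subgraph of $G$. A \emph{state} consists of a small set $C\subseteq V(L)$ that contains the mates in $L$ of its vertices, and a tide $(W,N_W)$ in $L-C$. We allow two moves:
\begin{itemize}
\item enlarge $C$ to a small set that is closed for $N_W$ in $L$, and delete it from all waves of the tide;
\item append a wave of $L-C-W$ to the tide.
\end{itemize}
An \emph{extension} is the result of a well-ordered sequence of fewer than $\theta$ moves. Call $v\in C$ \emph{shielded} if $(W+v,N_W^\flat)$ is a wave in $L-(C-v)$. A shielded vertex stays shielded in every extension, by Lemma~\ref{lem:tide} applied to what remains of this wave and the later ones.

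Start with $W=\emptyset$ and a finite nonempty $C$. For each $v\in C$ in turn, pass to an extension in which $v$ is shielded, if there is one. Repeat this $\omega$ times, so that all vertices ever added to $C$ are treated, and then append a full wave. In the final state let $T=C\cup W$, and let $\Omega_T$ be the set of unshielded vertices of $C$. Then $L-T$ is loose, and no vertex of $\Omega_T$ is shielded in any extension.

The set $T\setminus\Omega_T$ carries a wave in $L-\Omega_T$. Indeed, in $(L-\Omega_T)\langle T\setminus\Omega_T\rangle$ no $N_W^\flat$-augmenting path starts at a leaf, because $W$ is a wave and the vertices of $C\setminus\Omega_T$ are shielded. So the forest of the leaves yields a wave $W_1\subseteq W$ in $L-\Omega_T$. The rest of $T\setminus\Omega_T$ has no neighbour in $L-T$. It has an optimal tame matching by Lemma~\ref{lem:small}, since $W\setminus W_1$ has one. Hence it can be appended to $W_1$.

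Now partition $V(G)$ recursively into sets $T_\alpha$, where $L_\alpha=G-\bigcup_{\beta<\alpha}T_\beta$. If $L_\alpha$ is loose and nonempty, let $T_\alpha$ and $\Omega_\alpha$ be the sets just constructed. If it is not loose, let $T_\alpha$ be a full wave and $\Omega_\alpha=\emptyset$. Let $\Omega=\bigcup_\alpha\Omega_\alpha$, and call $\alpha$ the \emph{rank} of the vertices in $\Omega_\alpha$. By Lemma~\ref{lem:tide}, each $L_\alpha-\Omega$ has a spanning wave. So by Lemma~\ref{lem:AB} every loose $L_\alpha$ has an $\Omega$-matching. Let $N$ be an $\Omega$-matching of $G=L_0$.

\medskip\noindent\textbf{Step 2: Covering one vertex.}
We prove the following.
\begin{equation}\label{eq:block}
\parbox{.86\textwidth}{For each $v\in\Omega$ there is a countable set $B\not\ni v$, closed for $N$ and avoiding any prescribed small set, and an $\Omega$-matching of $G[B+v]$ covering $v$ in which the thread from $v$ ends at a covered source or at an exposed vertex of smaller rank.}
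\end{equation}
Let $v$ have rank $\alpha$, let $(C,W,N_W)$ be the final state in $L_\alpha$, and let $U=\bigcup_{\beta<\alpha}\Omega_\beta$. By Lemma~\ref{lem:tide} there is a wave $(W_0,N_0)$ in $G-U$ with $W_0=\bigcup_{\beta<\alpha}T_\beta\setminus U$. Let $N_L$ be an $\Omega$-matching of $L_{\alpha+1}$. Choose a small set $C'$ that contains $C$ and the prescribed set and is closed for $N$, $N_W$, $N_0$ and $N_L$. From now on we restrict these matchings and $U$ to $G-C'$. Then $W_2=(W_0\cup W)\setminus C'$, with the matching $N_2=N_0\cup N_W^\flat$, is a wave in $G-C'-U$ with remainder $L'=L_{\alpha+1}-C'$. Let $\Phi$ be the forest of its dead bases.

\begin{description}
\item[Case 1: $v$ has a neighbour in a blossom of $\Phi$]
Attach $v$ to $\Phi$, and let $N_1$ consist of $N_L$ and the edges of $N_2$ outside $\Phi$.

\item[Case 2: Otherwise]
Join a new source $v^*$ to each $u\in L'$ that is the end of an $N_2$-alternating path from $v$ with interior in $W\setminus C'$. Suppose that $L'+v^*$ has a wave $F$ with dead base $v^*$. Extend our state by enlarging $C$ to $C'\cap L_\alpha$ and appending the wave $F-v^*$. An augmenting path from $v$ cannot end in $W$, as we are in Case~2. So it leaves $W+v$ at a neighbour of $v^*$. By Remark~\ref{rem:paths} it does not return to $W$, and hence it yields an augmenting path from $v^*$ in $(L'+v^*)\langle F\rangle$. As there is none, $v$ is shielded, contrary to $v\in\Omega$.

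So by Lemma~\ref{lem:complete}, $L'+v^*$ has an $\Omega$-matching $N_L'$ in which the thread of $v^*$ is complete. Let $v^*u\in N_L'$, and let $P$ be a corresponding path from $v$ to $u$. It avoids $\Phi$, by Remark~\ref{rem:paths} applied from $u$. Let $N_3$ arise from $N_2$ by flipping $P$, and let $N_1$ consist of $N_L'-v^*u$ and the edges of $N_3$ outside $\Phi$.
\end{description}

In both cases apply Lemma~\ref{lem:switch} in $G-(C'-v)$ to $\Phi$, $U$ and $J=N$. Since $W_2$ avoids $\Omega$, we obtain an $\Omega$-matching $N^*\cup N_1$ that covers $v$. We claim that the thread from $v$ ends at a covered source or at an exposed vertex of $U$. In Case~1 this is $(*)$.

In Case~2, no thread of $N_3$ in $G[W_2+v]$ joins $v$ to an edge of $M$ into $L'$, or joins two such edges. For flipping it together with these edges would give a finite change of $N_2$ that covers two more leaves but not $v$, or three more leaves and $v$. Either way, two leaves of the wave $W_2$ would be joined by an $N_2$-augmenting path. So the thread from $v$ can reach $L'$ only at $u$. It then follows the complete thread of $v^*$ and never returns to $L'$. There is no exposed vertex in $W_2\setminus\Phi$, and once the thread enters $\Phi\cup U$ it ends as in $(*)$. This proves our claim.

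Now~\eqref{eq:block} follows: take a countable set in $G-(C'-v)$ that contains $v$ and is closed for $N$ and $N^*\cup N_1$, and remove $v$.

\medskip\noindent\textbf{Step 3: Covering a small set.}
Begin with $N$ on the union of its threads that meet $A\setminus D$. For each exposed vertex add a set and a matching as in~\eqref{eq:block}, avoiding $D$ and all sets chosen before. Repeat this $\omega$ times. We obtain a perfect matching on a small set closed for $N$, which we take as $D'\setminus D$. Each exposed end of a thread is prolonged by a finite path that ends at a covered source or at an exposed vertex of smaller rank. So it is prolonged only finitely often, and the matching is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
We use induction on $\kappa=|G|$. By Proposition~\ref{prop:countable} we may assume that $\kappa$ is uncountable. After deleting a full wave we may assume that $G$ is loose, and it suffices to find a tame perfect matching. If $\kappa$ is regular, we exhaust $G$ by $\kappa$ applications of Lemma~\ref{lem:extend} with $\theta=\kappa$, taking unions at limits.

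Let $\kappa$ be singular. Choose a continuous increasing sequence $(\mu_i)_{i<\operatorname{cf}\kappa}$ of cardinals with $\mu_0\ge\operatorname{cf}\kappa$ and supremum $\kappa$. For each $i$, use Lemma~\ref{lem:extend} with $\theta=\mu_i^+$ to construct sets $D_i^0\subseteq D_i^1\subseteq\dots$ of size $\mu_i$, each containing the mates of its vertices, with tame perfect matchings $J_i^0\subseteq J_i^1\subseteq\dots$. Choose the $D_i^0$ to cover $V(G)$, and enumerate $D_i^n=\{d^n_{i,\gamma}:\gamma<\mu_i\}$. We require that $D_i^{n+1}$ contains
\begin{itemize}
\item all vertices $d^n_{j,\gamma}$ with $j<\operatorname{cf}\kappa$ and $\gamma<\min\{\mu_i,\mu_j\}$, and
\item the partners under $J_{i+1}^n$ of all vertices of $D_i^n$.
\end{itemize}
Then $J_i=\bigcup_nJ_i^n$ is a tame perfect matching on $D_i=\bigcup_nD_i^n$. By the first requirement the sequence $(D_i)$ is increasing and continuous. By the second, $D_i$ is closed for $J_{i+1}$. So $J_0$ and the restrictions of the $J_{i+1}$ to $D_{i+1}\setminus D_i$ form a tame perfect matching of $G$.
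\end{proof}

\section{Menger's Theorem for vertex-disjoint paths}\label{sec:menger}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put all trivial $\X$--$\Y$ paths into $\P$ and $Z$, and delete them. A remaining vertex of $V(\X)\cap V(\Y)$ occurs in $\X$ and $\Y$ with just one sign, the same in both.

We construct a graph $G$ with a matching $M$ by splitting vertices. Replace each $v\notin V(\X)\cup V(\Y)$ by an edge $v^+v^-\in M$, and attach the edges with sign $\alpha$ at $v$ to $v^\alpha$. Replace each other vertex $v$ by an edge $v'v''\in M$. Attach the edges with sign $\alpha$ at $v$ to $v'$ if $(v,\alpha)\in\X\cup\Y$, and delete them otherwise. Join $v''$ to a new vertex $x_v$ if $v\in V(\X)$, and to a new vertex $y_v$ if $v\in V(\Y)$. The sets $X$ of all $x_v$ and $Y$ of all $y_v$ partition the sources of $G$. The $M$-augmenting paths from $X$ to $Y$ and from $X$ to $X$ correspond to the $\X$--$\Y$ paths and the returning paths of $B$, and disjoint paths correspond to disjoint paths.

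By Theorem~\ref{thm:matching} for $G-Y$ and Lemma~\ref{lem:AB}, there are a tame matching $N$ of $G$ and a wave that contains all exposed vertices outside $Y$ and whose blossoms avoid $Y$. Let $(S,\K)$ be its decomposition. After reverting the threads that end at dead bases, all exposed vertices are sources. Every nontrivial thread that contains a source is then an $M$-augmenting path.

If finitely many paths are given, let $N_0$ arise from $M$ by flipping them. Suppose that one of their startvertices $x\in X$ is exposed under $N$. The component of $N\triangle N_0$ at $x$ is a finite alternating path. It is not augmenting, so it ends in a blossom at a vertex exposed under $N_0$, which is a source. Flipping it covers $x$, preserves the decomposition and exposes none of the given startvertices. So we may assume that $N$ covers them all.

Take as our paths the nontrivial threads with an end in $X$. \emph{Mark} the following vertices:
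\begin{itemize}
\item the vertices of $X$ that lie in no blossom,
\item the entries that are not main, and
\item the vertices of $S$ without a mate in a blossom.
\end{itemize}
All of them are covered. Assign each marked vertex of $X$ to itself. From any other marked vertex trace back to a source, first passing to its mate if it is an entry, and assign it to this source. This source lies in a blossom and hence in $X$. As we pass no further marked vertex, distinct marked vertices are assigned to distinct vertices of $X$. So all marked vertices lie on our paths, with at most one for each end in $X$.

Finally, suppose that an $M$-augmenting path starts in $X$ and has no marked vertex. It starts at the main entry of a blossom $K$. Since it avoids all other entries of $K$, it cannot end in $K$, and it leaves $K$ along an edge not in $M$. It thus arrives at an unmarked vertex of $S$ and continues along $M$ to the main entry of another blossom. This repeats for ever, which is absurd. So the marked vertices meet all such paths, and the corresponding vertices of $B$ complete the set $Z$.
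\end{proof}

\end{document}
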